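\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\charac}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
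\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}

\title{Deformations of the Frobenius and Lusztig's higher generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig's characters $E^n_\lambda$ interpolate between those of a quantum group at a $p$th root of unity ($n=1$) and those of an algebraic group $G$ in large characteristic $p$ ($n=\infty$). It has been hoped that every intermediate $n$ belongs to a new quantum group, whose Frobenius lands in the one of level $n-1$. Let $G$ be simply laced of rank at least $3$, with $p$ larger than the Coxeter number. We prove that for $3\le n<\infty$ no flat deformation of the representation category of $G$ has these characters, and that in types $D$ and $E$ the same holds for $n=2$. No tensor product and no translation functors are assumed. More precisely, whenever the Frobenius survives in a deformation, its target is one of Lusztig's quantum groups. The main ingredient is a rigidity theorem: the quantum Borel subalgebra gives the universal deformation of the representations of a Borel subgroup, viewed only as a linear category.
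\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steinberg's tensor product theorem for an algebraic group $G$ in characteristic $p$ has one factor for each power of the Frobenius. For the quantum group at a $p$th root of unity there is a single step, because the quantum Frobenius lands in the enveloping algebra and stops there \cite{Lu89}. In \cite{Lu15} Lusztig wrote down the characters $E^n_\lambda$ that a theory with exactly $n$ steps would have. Lusztig and Williamson call $n$ the \emph{generation} and point out that the existence of such a theory is unknown \cite[Remark 2.1]{LW}. This problem is the motivation for the Morava $E$-theoretical quantum groups of Yang and Zhao \cite{YZ}.

To make the problem precise one has to ask for more than characters, since every unitriangular matrix of non-negative integers is the decomposition matrix of some quasi-hereditary algebra. Generations $0$ and $1$ are useful in modular representation theory because they reduce modulo $p$ to $G$. Their representation categories are generic fibres of flat deformations of $\Rep G$. We take this as the only requirement. For simply laced groups of rank at least $3$ we show that the answer is then negative, with the possible exception of generation $2$ in type $A$. We do so by determining the target of the Frobenius in every deformation that has one.

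\subsection{Overview}
Throughout, $k$ is an algebraically closed field of characteristic $p\ge5$, and $G$ is an almost simple, simply connected, simply laced group over $k$ of rank at least $3$. Let $B=TN$ be a Borel subgroup, $X\supset Q$ the weight and root lattices, and $h$ the Coxeter number.

Put $U=\Dist(N)$. Let $\dot U$ be the linear category whose objects are the elements of $Q$ and whose morphisms from $\lambda$ to $\mu$ are the elements of $U$ of weight $\mu-\lambda$. Its finite dimensional modules are the $B$-modules with weights in $Q$. Lusztig's integral form gives a deformation $\dot U_\delta$ of $\dot U$, which depends only on $\delta=q+q^{-1}$. In a general deformation, the coefficients of every relation may vary with $\lambda$, and the relations among divided powers may be changed as well. Our first result says that this freedom gives nothing new.

\begin{thm}\label{A}
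Let $R$ be a complete noetherian local ring with maximal ideal $\fm_R$ and residue field $k$. Every flat deformation of $\dot U$ over $R$ is isomorphic to $\dot U_\delta$ for a unique $\delta\in2+\fm_R$.
\end{thm}

The uniqueness theorems for quantum groups due to Drinfeld \cite{Dr} and Kazhdan--Wenzl \cite{KW} concern deformations or categories with a tensor product. Theorem~\ref{A} uses none. It is closer in spirit to the theory of $\Z$-algebras \cite{BP} and to the universal deformations of Koszul algebras in \cite{BLPPW}.

Now let $p>h$, and let $\calO$ be a complete discrete valuation ring with maximal ideal $\fm$, residue field $k$, and fraction field $K$ of either characteristic. Let $\calC$ be a flat deformation over $\calO$ of the principal block of $G$ (Definition~\ref{def:def}). A \emph{lattice} is an $\calO$-free object of $\calC$, and its character is that of its reduction. This also defines characters on the generic fibre $\calC_K$. For $\chi=\sum c_\mu e^\mu$ write $\chi^{[t]}=\sum c_\mu e^{p^t\mu}$.

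We say that $\calC$ \emph{preserves the Frobenius} if, for every dominant $\lambda\in Q$, the simple $G$-module $L(p\lambda)$ occurs in the reduction of a lattice whose character lies in $\Z[pX]$. The lattices with character in $\Z[pX]$ then play the part of modules pulled back along a Frobenius.

\begin{thm}\label{B}
Assume that $p>h$ and that $\calC$ preserves the Frobenius.
\begin{enumerate}
\item There are $\delta=q+q^{-1}\in2+\fm$ and an $\calO$-linear equivalence $\Fr^*$ from the lattices over Lusztig's quantum group with parameter $q$ and weights in $Q$ onto the lattices of $\calC$ with character in $\Z[pX]$. It satisfies $\ch\Fr^*M=(\ch M)^{[1]}$.
\item In types $D$ and $E$, the quantum integer $[p]_q$ lies in $p\,\calO^\times$. In particular $q$ is not a primitive $p$th root of unity.
\end{enumerate}
\end{thm}

We pass from $G$ to $B$ by means of the theorems of Achar and Riche \cite{AR}, which are modular versions of those of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG}. The obstruction in (2) is a relative of the failure of flatness of braided symmetric algebras \cite{BZ}. We derive it from the absence of a normal element whose weight is the highest root of $D_4$. For generic $q$ and constant coefficients, that absence is part of Caldero's description of the normal elements of $U_q^+$ \cite{Ca}.

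\subsection{Lusztig's character formulas}
Let $E^0_\lambda$ be Weyl's character, and let $E^1_\lambda$ be the simple character of the complex quantum group at a primitive $p$th root of unity. Write a dominant weight as $\lambda=\lambda_0+p\lambda_1+\dots+p^{n-1}\lambda_{n-1}+p^n\mu$ with all $\lambda_j$ restricted. Then \cite[\S6]{Lu15}
\begin{equation}\label{eq:E}
E^n_\lambda=E^1_{\lambda_0}\,(E^1_{\lambda_1})^{[1]}\cdots(E^1_{\lambda_{n-1}})^{[n-1]}\,(E^0_\mu)^{[n]},
\end{equation}
and we use this as the definition. We say that $\calC$ \emph{realizes generation $n$} if the characters of the simple objects of $\calC_K$ are the $E^n_\lambda$, with $\lambda$ running over the dominant weights of the principal block.

\begin{thm}\label{C}
Assume that $p>h$, and that a flat deformation of the principal block of $G$ realizes generation $n$, where $2\le n<\infty$. Then $n=2$, the group $G$ is of type $A$, and $\charac K=0$.
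\end{thm}

The same holds for every fibre of a deformation over any complete noetherian local ring with residue field $k$, such as the coefficient ring of a Morava $E$-theory (Remark~\ref{rmk:base}).

In \cite[Remark 2.1]{LW} two candidates are mentioned. One is Angiono's construction for $\mathfrak{sl}_2$ and all $n$ \cite{An}. The other, for $n=2$ in type $A$, would come from Elias's exotic realization \cite{El}, and recent evidence for it is given in \cite{EH}. Theorem~\ref{C} shows that among deformations of $\Rep G$ the second candidate has no analogue in types $D$ and $E$, and no successor in rank at least $3$. There is no conflict with \cite{YZ}, where $E^n_\lambda$ is obtained in type $A$ from convolution algebras of loop type; these are not constructed as deformations of $\Rep G$.

We do not construct generation $2$ in type $A$ here. We also do not treat $SL_3$ or groups that are not simply laced.

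\subsection{Why rank three?}
The following informal picture lies behind the proofs. In rank one, $U$ is generated by the divided powers $e^{(p^r)}$, whose $p$th powers vanish. These relations can be deformed to $(e^{(p^{r-1})})^p=t_r\,e^{(p^r)}$ with independent parameters $t_r$. Generation $n$ asks for $t_1=\dots=t_{n-1}=0$ and $t_n\ne0$ in the target of the Frobenius, and in rank one nothing prevents this.

In rank at least $3$, each $e_i$ moves two commuting root vectors, and this ties all the $t_r$ to one parameter $q$. Up to units, $t_r$ becomes the value at $q$ of the $p^r$th cyclotomic polynomial. Then $t_1=0$ forces all later $t_r$ to be unit multiples of $p$, so they vanish all together or not at all.

\section{Preliminaries}
We fix notation, define the deformations to be considered, and recall the results we need about $U$.

\subsection{The algebra $U$}\label{ss:U}
The weights of $\fn=\operatorname{Lie}N$ are taken as the positive roots. Let $I$ be the set of nodes of the Dynkin diagram, and write $i\sim j$ for adjacent nodes. Let $e_\gamma$ be a Chevalley basis of $\fn$, and put $e_i=e_{\alpha_i}$ and $e_{ij}=[e_i,e_j]$. The ordered products of divided powers $e_\gamma^{(a)}$ form the PBW basis of $U$.

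The \emph{support} of $\nu=\sum\nu_i\alpha_i$ is the set of $i$ with $\nu_i\neq0$. We call $\nu$ \emph{small} if $0\le\nu_i<p$ for all $i$. In small weights $U$ agrees with the enveloping algebra $U(\fn)$, which is a domain.

Bendel, Nakano and Pillen \cite{BNP} computed $H^2(\fn,k)$ and $H^2(B,\lambda)$. For $p\ge5$ the first is given by Kostant's formula, and the second vanishes unless $\lambda$ is a combination of at most two simple roots. These groups record the weights of minimal relations, so we have the following.
\begin{itemize}
\item[(R1)] The Lie algebra $\fn$ is presented by the Serre relations.
\item[(R2)] The ideal of relations among the generators $e_i^{(a)}$ of $U$ is generated by elements whose weights are supported on at most two nodes.
\end{itemize}

\subsection{Deformations of graded algebras}
For a $Q$-graded $k$-algebra $Y$, let $\dot Y$ be the category with set of objects $Q$ and morphism spaces $\dot Y(\lambda,\mu)=Y_{\mu-\lambda}$. A \emph{flat deformation} of $\dot Y$ over $R$ is an $R$-linear category $A$ with the same objects and with all $A(\lambda,\mu)$ free of finite rank, together with an isomorphism $A\otimes k\cong\dot Y$. Isomorphisms of deformations are required to reduce to the identity. An \emph{$A$-lattice} is an $A$-module that is free over $R$ of finite total rank.

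It is convenient to work with families of morphisms. Put $\hat A_\nu=\prod_\lambda A(\lambda,\lambda+\nu)$, so that $\hat A=\bigoplus_\nu\hat A_\nu$ is a graded algebra. For $A=\dot U$ we write $\hat U$. Its elements are sums of terms $\phi u$, where $u\in U$ and $\phi\colon Q\to k$ is a function of the source $\lambda$. Put $(T_\gamma\phi)(\lambda)=\phi(\lambda+\gamma)$ and $\partial_\gamma=T_\gamma-1$, and abbreviate $T_{\alpha_i},\partial_{\alpha_i}$ to $T_i,\partial_i$. Then
\begin{equation}\label{eq:comm}
[e_\gamma,\phi u]=\phi\,[e_\gamma,u]-(\partial_\gamma\phi)\,ue_\gamma=(T_\gamma\phi)\,[e_\gamma,u]-(\partial_\gamma\phi)\,e_\gamma u.
\end{equation}

\subsection{Lusztig's quantum groups}
The canonical bases of Lusztig's integral forms \cite{Lu93} are bar invariant, so their structure constants lie in $\Z[v+v^{-1}]$. Sending $v+v^{-1}$ to $\delta\in2+\fm_R$, we obtain from the positive part an $R$-free algebra $U_\delta$ with reduction $U$. In small weights it is presented by the relations
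\[
E_iE_j=E_jE_i\quad(i\not\sim j),\qquad E_i^2E_j-\delta E_iE_jE_i+E_jE_i^2=0\quad(i\sim j).
\]
In the same way we obtain the generalized $q$-Schur algebras $S_\delta(\pi)$, for finite saturated sets $\pi$ of dominant weights in $Q$ \cite[Ch.~29]{Lu93}, \cite{Do}. They are $R$-free, and they reduce to the generalized Schur algebras of $G$. By a \emph{lattice over the quantum group} we mean a lattice over some $S_\delta(\pi)$.

When $R=\calO$, we let $q\in\overline K$ be a root of $q+q^{-1}=\delta$. It is congruent to $1$, so it has infinite order or order a power of $p$. The quantum integer $[p]_q$ is a polynomial in $\delta$. The simple modules over $K$ are denoted by $L_q(\lambda)$.

\subsection{Deformations of the principal block}
From \S\ref{sec:Frob} on we assume $p>h$. Let $\Rep_0G$ be the principal block, and exhaust its set of highest weights by finite subsets $\pi_1\subset\pi_2\subset\cdots$ that are closed downwards for the dominance order. The objects whose composition factors have highest weights in $\pi_m$ form a subcategory $\Rep_0G[\pi_m]$. It is the module category of a finite dimensional algebra of finite global dimension, and its bounded derived category embeds fully faithfully in that of $\Rep G$ \cite[II.A]{Ja}.

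\begin{definition}\label{def:def}
A \emph{flat deformation} $\calC$ of $\Rep_0G$ over $\calO$ is a chain of surjections $\cdots\to S_2\to S_1$ of $\calO$-algebras, each free of finite rank, with compatible equivalences $(S_m\otimes k)\text{-mod}\simeq\Rep_0G[\pi_m]$. We write $\calC$ also for the union of the categories $S_m$-mod, and $\calC_K$ for the union of the categories $(S_m\otimes K)$-mod.
\end{definition}

For example, the principal blocks of the $q$-Schur algebras over $\calO$ form such a deformation. If $q$ is a primitive $p$th root of unity, it realizes generation $1$.

\section{Rigidity of the Borel subalgebra}
This section proves Theorem~\ref{A}. Until \S\ref{ss:proofA}, $A$ is a flat deformation of $\dot U$ over $k[\ep]/(\ep^2)$, and we identify $\ep\hat A$ with $\ep\hat U$. Such deformations are classified by the Hochschild cohomology group $HH^2(\dot U)$.

\subsection{The Serre relations}
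Choose lifts $E_i\in\hat A_{\alpha_i}$ of the $e_i$. For $i\ne j$ define functions $f_{ij}$ on $Q$, and for $i\sim j$ also functions $s_{ij}$, by
\begin{align*}
[E_i,E_j]&=-\ep\, f_{ij}\,e_ie_j&&(i\not\sim j),\\
(\ad E_i)^2E_j&=\ep\big((s_{ij}+\partial_if_{ij})\,e_i^2e_j-2(T_if_{ij})\,e_ie_{ij}\big)&&(i\sim j).
\end{align*}

\begin{lemma}\label{lem:gauge}
Replacing each $E_i$ by $E_i+\ep g_ie_i$ leaves $s_{ij}$ unchanged and adds $\partial_ig_j-\partial_jg_i$ to $f_{ij}$.
\end{lemma}
\begin{proof}
The effect of $g_j$ follows from \eqref{eq:comm}. For $i\sim j$ it is
\[
(\ad e_i)^2(g_je_j)=(\partial_i^2g_j)\,e_i^2e_j-2(T_i\partial_ig_j)\,e_ie_{ij}.
\]
For the effect of $g_i$, choose $\psi$ with $\partial_i\psi=g_i$. Conjugation by $1+\ep\psi$ changes $E_i$ and $E_j$ by $\partial_i\psi$ and $\partial_j\psi$, and it acts trivially on $\ep\hat U$. So $g_i$ has the same effect as $g_j=-\partial_j\psi$.
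\end{proof}

\begin{prop}\label{prop:serre}
All the functions $s_{ij}$ are equal to one constant $s(A)\in k$. The map $s\colon HH^2(\dot U)\to k$ is linear, and $s(\dot U_{2+\ep})=1$. If $s(A)=0$, then the lifts $E_i$ can be chosen to satisfy the classical Serre relations.
\end{prop}
\begin{proof}
We compare PBW coefficients in four identities, using \eqref{eq:comm}. Each $\partial_i$ is surjective on functions, which allows the normalizations of the lifts made below.

\emph{Step 1: two adjacent nodes $i,j$.} In any algebra
\[
[E_j,(\ad E_i)^2E_j]+[E_i,(\ad E_j)^2E_i]=0.
\]
Normalize so that $f_{ij}=0$. Put $s=s_{ij}$ and $x=e_{ij}$, and write $(\ad E_j)^2E_i=\ep(u\,e_j^2e_i-w\,e_jx)$. The two commutators are $\ep$ times
\begin{gather*}
-2s\,e_ie_jx-(\partial_js)\,e_i^2e_j^2,\\
(T_iu)(2e_ie_jx-2x^2)-(\partial_iu)(e_i^2e_j^2-2e_ie_jx)-(T_iw)\,x^2+(\partial_iw)\,e_ie_jx.
\end{gather*}
The coefficient of $x^2$ gives $w=-2u$. That of $e_ie_jx$ then gives $s=T_iu$. That of $e_i^2e_j^2$ gives $\partial_js+\partial_iu=0$, so $u=T_js$. Since $w=-2T_jf_{ji}$ and $u=s_{ji}+\partial_jf_{ji}$, we get $f_{ji}=s=s_{ji}$. By Lemma~\ref{lem:gauge}, for any choice of lifts,
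\begin{equation}\label{eq:step1}
s_{ij}=s_{ji}=f_{ij}+f_{ji},\qquad T_iT_js_{ij}=s_{ij}.
\end{equation}

\emph{Step 2: distinct nodes $i,j,l$, with $l$ adjacent to neither $i$ nor $j$.} Change $E_i$ and $E_j$ so that $f_{il}=f_{jl}=0$. Then $E_l$ commutes with $E_i$ and $E_j$, hence with the expressions defining $f_{ij}$ and $s_{ij}$. Therefore
\begin{equation}\label{eq:step2}
\partial_lf_{ij}=0,\qquad\text{and}\qquad\partial_ls_{ij}=0\ \text{ if }i\sim j.
\end{equation}

\emph{Step 3: a chain $i\sim j\sim l$.} Normalize so that $f_{il}=0$. Then $E_i$ and $E_l$ commute, and so $(\ad E_l)^2(\ad E_i)^2E_j$ is symmetric in $i$ and $l$. Let $x_i$ denote left multiplication by $e_i$ on $U$, and let $D_i=\ad e_i$ on $U$. The operators $x_i,x_l,D_i,D_l$ commute, and $D_i^2e_j=D_l^2e_j=0$. By \eqref{eq:comm} the symmetric expression is $\ep$ times
\[
\big(\partial_l^2x_l^2-2T_l\partial_l\,x_lD_l\big)\big((s_{ij}+\partial_if_{ij})\,x_i^2-2(T_if_{ij})\,x_iD_i\big)\,e_j .
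\]
The coefficient of $x_ix_lD_iD_le_j$ gives $\partial_lf_{ij}=\partial_if_{lj}$. That of $x_i^2x_lD_le_j$ gives $\partial_l(s_{ij}+\partial_if_{ij})=\partial_i^2f_{lj}$. Hence
\begin{equation}\label{eq:step3}
\partial_lf_{ij}=\partial_if_{lj},\qquad\partial_ls_{ij}=0,\qquad\partial_is_{lj}=0.
\end{equation}

\emph{Step 4: the same chain.} By \eqref{eq:step1} and \eqref{eq:step3} we have $\partial_lf_{ji}=\partial_if_{jl}$. So we can change $E_j$ alone to achieve $f_{ji}=f_{jl}=0$. Put $a_m=(\ad E_j)^mE_i$ and $b_m=(\ad E_j)^mE_l$. Then
\[
a_2=\ep\,s_{ji}\,e_j^2e_i,\qquad a_3=\ep\big((T_js_{ji})\,e_j^2e_{ji}-(\partial_js_{ji})\,e_j^3e_i\big),
\]
and similarly for $b_2$ and $b_3$. Applying $(\ad E_j)^3$ to $[E_i,E_l]=0$ gives
\[
[a_3,b_0]+3[a_2,b_1]+3[a_1,b_2]+[a_0,b_3]=0.
\]
Order the PBW basis with $e_j$ first. Only the two outer terms contribute to the monomial $e_je_{ji}e_{jl}$, and its coefficient is $2T_j(s_{ji}-s_{jl})$. Thus $s_{ji}=s_{jl}$.

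\emph{Conclusion.} The diagram is connected, so by Step 4 all the $s_{ij}$ are one function $s$. For a chain $i\sim j\sim l$, this function is invariant under $T_i$ and $T_l$ by \eqref{eq:step3}, and then under $T_j$ by \eqref{eq:step1}. Every node lies on a chain because the rank is at least $3$, so $s$ is constant. It depends linearly on the Hochschild cocycle. In $\dot U_{2+\ep}$ we have $(\ad E_i)^2E_j=\ep(e_i^2e_j-e_ie_{ij})$, so $s=1$.

Suppose $s=0$. By \eqref{eq:step1} the $f_{ij}$ are antisymmetric, so they form a $2$-cochain $f$ on the cubical complex with vertex set $Q=\Z^I$. Any three nodes are as in Step 2 or Step 3. Hence
\[
\partial_if_{jl}+\partial_jf_{li}+\partial_lf_{ij}=0
\]
by \eqref{eq:step2} and \eqref{eq:step3}, since the left side does not depend on the lifts. The complex is contractible, so $f$ is a coboundary, and Lemma~\ref{lem:gauge} lets us make $f=0$.
\end{proof}

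\subsection{The divided powers}
Fix $i\in I$. Write $e=e_i$, and $y'=[e,y]$ for $y\in\fn$. Since the root system is simply laced, $y''=0$ for all $y\in\fn$, and
\[
[e^{(a)},y]=y'e^{(a-1)}.
\]

\begin{lemma}\label{lem:der}
Let $a\ge3$. Every derivation $c\colon\fn\to\hat U$ that raises weights by $a\alpha_i$ has the form $[\phi e^{(a)},-]$.
\end{lemma}
\begin{proof}
Choose $j\sim i$ and put $y=e_j$. By \eqref{eq:comm},
\[
[\phi e^{(a)},y]=\phi\,e^{(a-1)}y'+(\partial_j\phi)\,e^{(a)}y.
\]
So after subtracting such a derivation we may assume $c(y)=u\,e^{(a)}y$ for some function $u$. We show that then $c=0$.

If $i$ has a second neighbour $l$, put $z=e_l$. Otherwise $j$ has a neighbour $l\neq i$, and we put $z=e_{jl}$. In both cases $[y,z]=0$ and $z'\ne0$, and so $[c(y),z]+[y,c(z)]=0$. Order the PBW basis with $e$ first and $e_l$ last, and let $w$ be the coefficient of $e^{(a-1)}z'$ in $c(z)$. The other monomials that can occur in $c(z)$ are $e^{(a)}z$ and, in the second case, $e^{(a)}ye_l$ and $e^{(a-1)}y'e_l$. Their commutators with $y$ do not involve $z'$. The terms of $[c(y),z]+[y,c(z)]$ that involve $z'$ are therefore
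\[
(u-\partial_jw)\,e^{(a-1)}yz'-w\,e^{(a-2)}y'z'.
\]
Hence $w=0$ and $u=0$, so $c(y)=0$.

For $m\ne j$ we have $(\ad y)^2e_m=0$, and now also $(\ad y)^2c(e_m)=0$. The element $c(e_m)$ is a sum of terms $\phi_x\,e^{(b)}x$ with $x\in\{1,e_m,e_m'\}$ and $b\ge a-1\ge2$. With $x$ ordered last, the terms of $(\ad y)^2c(e_m)$ that involve $(y')^2$ are $\phi_x\,e^{(b-2)}(y')^2x$. So every $\phi_x$ vanishes. Thus $c$ vanishes on the generators of $\fn$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $\nu\neq0$ be supported on a proper subset $J$ of $I$. If $u\in\hat U_\nu$ commutes with $\fn$, then $u=0$.
\end{lemma}
\begin{proof}
Let $N_J\subset N$ be the subgroup attached to $J$. Write $u=(u_\lambda)$ with $u_\lambda\in\Dist(N_J)$. Call a root \emph{outer} if its support is not contained in $J$. The span of the outer roots is stable under the Weyl group, so it is the whole space. Hence each root $\beta$ of $N_J$ is not orthogonal to some positive outer root $\gamma$. Replacing $\gamma$ by $s_\beta\gamma$ if necessary, we may assume that $\beta+\gamma$ is a root.

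Let $m_\beta\in k[N_J]$ be the matrix coefficient of the adjoint action from $e_\gamma$ to $e_{\beta+\gamma}$. It has a nonzero linear term in the coordinate of $\beta$. By the graded Nakayama lemma, the $m_\beta$ generate the augmentation ideal of $k[N_J]$.

In Sweedler's notation, $u_\lambda e_\gamma=\sum(u_{\lambda(1)}\cdot e_\gamma)\,u_{\lambda(2)}$, where the dot is the adjoint action. By assumption this equals $e_\gamma u_{\lambda-\gamma}$. The outer root vectors are linearly independent over $\Dist(N_J)$, so the coefficient of $e_{\beta+\gamma}$ gives
\[
\sum\langle m_\beta,u_{\lambda(1)}\rangle\,u_{\lambda(2)}=0.
\]
Thus $u_\lambda$ vanishes on the ideal generated by the $m_\beta$, and is a scalar. Its weight is nonzero, so $u_\lambda=0$.
\end{proof}

\begin{prop}\label{prop:trivial}
If the lifts $E_i$ satisfy the classical Serre relations, then $A$ is the trivial deformation.
\end{prop}
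\begin{proof}
By (R1), the $E_i$ define a Lie homomorphism $\fn\to\hat A$, which we write as an inclusion.

Fix $i$. We first construct lifts $E^{(a)}=E_i^{(a)}$ of the $e^{(a)}$, with $E^{(0)}=1$, such that
\begin{equation}\label{eq:measure}
[E^{(a)},y]=y'E^{(a-1)}\qquad\text{for all }y\in\fn.
\end{equation}
Take $E^{(1)}=E_i$ and $E^{(2)}=E_i^2/2$. Let $a\ge3$. The map $y\mapsto y'E^{(a-1)}$ is a derivation, because
\[
[y'E^{(a-1)},z]+[y,z'E^{(a-1)}]=[y,z]'E^{(a-1)}+[y',z']E^{(a-2)}
\]
and $2[y',z']=[y,z]''=0$. So for any lift $E^{(a)}$, the two sides of \eqref{eq:measure} differ by $\ep c(y)$, where $c$ is a derivation as in Lemma~\ref{lem:der}. By that lemma we can correct the lift so that \eqref{eq:measure} holds.

Let $F$ be the free algebra on symbols $t_i^{(a)}$ for $a\geq1$, made into a bialgebra by $\Delta t_i^{(a)}=\sum_b t_i^{(b)}\otimes t_i^{(a-b)}$. Let $\pi\colon F\to U$ and $\sigma\colon F\to\hat A$ send $t_i^{(a)}$ to $e_i^{(a)}$ and to $E_i^{(a)}$. The identity
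\[
\sigma(t)\,y=\sum\big(\pi(t_{(1)})\cdot y\big)\,\sigma(t_{(2)})\qquad(y\in\fn)
\]
holds for the generators by \eqref{eq:measure}. It is multiplicative in $t$, so it holds on all of $F$.

We claim that $\sigma(r)=0$ for every homogeneous $r\in\ker\pi$ whose weight is supported on at most two nodes. Argue by induction on the height. Since $\pi$ is a map of bialgebras, $(\pi\otimes1)\Delta r$ lies in $U\otimes\ker\pi$. It is the sum of $1\otimes r$ and of terms whose second factor is killed by $\sigma$, by induction. Hence $\sigma(r)$ commutes with $\fn$. It lies in $\ep\hat U$, so it vanishes by Lemma~\ref{lem:centre}.

By (R2), $\sigma$ factors through $U$. The resulting functor $\dot U\otimes k[\ep]/(\ep^2)\to A$ is the identity modulo $\ep$, so it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{ss:proofA}
By Propositions~\ref{prop:serre} and~\ref{prop:trivial}, $HH^2(\dot U)$ is one dimensional and is spanned by the class of $\dot U_{2+\ep}$.

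Let $A$ be a deformation over $R$, and suppose that $A\cong\dot U_\delta$ modulo $\fm_R^n$. Lift this to an isomorphism of $R$-modules modulo $\fm_R^{n+1}$. The two multiplications then differ by a Hochschild cocycle, whose class lies in $HH^2(\dot U)\otimes\fm_R^n/\fm_R^{n+1}$. Adding an element of $\fm_R^n$ to $\delta$ makes this class zero, and then the isomorphism lifts modulo $\fm_R^{n+1}$. Since $R$ is complete, we obtain $A\cong\dot U_\delta$ in the limit.

An isomorphism $\dot U_\delta\cong\dot U_{\delta'}$ rescales each $E_i$ at each object. For $i\sim j$, it turns the Serre relation at $\lambda$ into a multiple of
\[
E_i^2E_j-\delta\phi(\lambda)\,E_iE_jE_i+\phi(\lambda)\phi(\lambda+\alpha_i)\,E_jE_i^2
\]
for some function $\phi\colon Q\to1+\fm_R$. So $\phi$ is the constant $\delta'/\delta$, and $\phi^2=1$. Therefore $\delta'=\delta$. \qed

\medskip
We shall also need a truncated version. Let $\Omega$ be the set of weights that are supported on at most three nodes and have all coordinates between $0$ and $3$. Let $U_\Omega$ be the quotient of $U$ by the weight spaces outside $\Omega$.

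\begin{corollary}\label{cor:trunc}
In any flat deformation of $\dot U_\Omega$ over $R$, the $e_i$ have lifts that satisfy the quantum Serre relations for some $\delta\in2+\fm_R$.
\end{corollary}
\begin{proof}
The proof of Proposition~\ref{prop:serre} takes place in weights belonging to $\Omega$. These weights are small, so by (R1) the Serre relations present $U$ in them. Hence $HH^2(\dot U_\Omega)$ is spanned by the class of the truncation of $\dot U_{2+\ep}$, and the induction above applies.
\end{proof}

\section{The Frobenius of a deformation}\label{sec:Frob}
We now extract a deformation of $\dot U$ from a deformation $\calC$ of the principal block, and we prove Theorem~\ref{B}(1). Reduction always means the derived functor $-\otimes^L_\calO k$.

\subsection{Lifting objects}
An object $P$ is \emph{exceptional} if $\Hom^*(P,P)=k$. Exceptional objects $P_1,\dots,P_r$ form an \emph{exceptional collection} if $\Hom^*(P_a,P_b)=0$ for $a>b$.

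\begin{lemma}\label{lem:lift}
Let $S$ be an $\calO$-algebra, free of finite rank, such that $S\otimes k$ has finite global dimension. The following hold in $D^b(S\text{\rm-mod})$.
\begin{enumerate}
\item Reduction commutes with $\RHom$. An object with zero reduction is zero, and an object whose reduction lies in degree $0$ is a lattice.
\item Every exceptional object of $D^b((S\otimes k)\text{\rm-mod})$ is a reduction.
\item Let $\wt P_1,\dots,\wt P_r$ reduce to an exceptional collection $P_1,\dots,P_r$. An object lies in the triangulated subcategory generated by the $\wt P_a$ if its reduction lies in the one generated by the $P_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
All objects are perfect complexes, so (1) follows from Nakayama's lemma. A perfect complex $P$ with $\Hom(P,P[2])=0$ lifts by \cite{Ri}, which gives (2).

For (3), replace the object $M$ by the cone of $\RHom(\wt P_r,M)\otimes\wt P_r\to M$, and repeat this with $\wt P_{r-1},\dots,\wt P_1$. These operations commute with reduction. The reduction of the final object lies in the subcategory generated by the $P_a$ and is right orthogonal to all of them. So it is zero, and the final object is zero by (1).
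\end{proof}

By (1) the functors $D^b(S_m\text{-mod})\to D^b(S_{m+1}\text{-mod})$ are fully faithful. We write $D$ for the union of these categories.

\subsection{The Achar--Riche equivalence}
Let $\Lambda$ be the exterior algebra on $\fn$, with $\fn$ placed in cohomological degree $-1$ and with zero differential. Let $D_B(\Lambda)$ be the derived category of $B$-equivariant dg $\Lambda$-modules that have finite dimensional cohomology and weights in $Q$. We identify $G$ with its Frobenius twist. The following is the combination of the formality and induction theorems \cite[Theorems 1.1, 1.2 and \S1.3]{AR}, restricted to the summand on which the centre of $G$ acts trivially.

\begin{theorem}[Achar--Riche]
For $p>h$ there is an equivalence of triangulated categories $\Psi\colon D_B(\Lambda)\to D^b(\Rep_0G)$. If $V$ is a $G$-module with weights in $Q$, on which $\Lambda$ acts through its augmentation, then $\Psi(V)$ is the Frobenius pullback of $V$.
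\end{theorem}

Let $Y=U\ltimes\Lambda$, and write $\xi_i\in Y^{-1}$ for the copy of $e_i$ in $\Lambda$. For an integer $d$ and $\lambda\in Q$ with $\hgt\lambda\le d$, take the free $\dot Y$-module generated in weight $\lambda$, and let $P^d_\lambda$ be its quotient by the weights of height greater than $d$. If $M\in D_B(\Lambda)$ has only weights of height at most $d$, then
\begin{equation}\label{eq:proj}
\Hom^*(P^d_\lambda,M)=H^*(M)_\lambda .
\end{equation}
Indeed, dividing by the weights of height greater than $d$ is an exact left adjoint to the inclusion of such modules, and on such modules $P^d_\lambda$ represents the $\lambda$-weight space. In particular
\[
\Hom^*(P^d_\mu,P^d_\lambda)=Y_{\mu-\lambda}.
\]
So for fixed $d$ any finite set of these objects, suitably ordered, is an exceptional collection.

By Lemma~\ref{lem:lift}(2), we can choose $\wt P^d_\lambda\in D$ with reduction $\Psi(P^d_\lambda)$. For $M\in D$ and $d$ large, put
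\[
\wt Y(\lambda,\mu)=\Hom^*(\wt P^d_\mu,\wt P^d_\lambda),\qquad\Phi(M)_\lambda=\Hom^*(\wt P^d_\lambda,M).
\]
These do not depend on $d$. To see this, note that the surjection $P^{d+1}_\lambda\to P^d_\lambda$ spans $\Hom^*(P^{d+1}_\lambda,P^d_\lambda)$, so it lifts. Composition with the lifts induces isomorphisms between the relevant Hom groups, because it does so after reduction, by \eqref{eq:proj}.

With the opposite of composition as multiplication, $\wt Y$ is a graded category, and $\Phi(M)$ is a module over it. Let $A=\wt Y^0$. If $M$ reduces to $\Psi(V)$ for a $B$-module $V$, then \eqref{eq:proj} shows that $\Phi(M)$ is $\calO$-free, lies in degree $0$, and reduces to $V$.

A $G$-module with character in $\Z[pX]$ is killed by all root vectors, and so it is a Frobenius pullback. Therefore a lattice of $\calC$ has character in $\Z[pX]$ if and only if its reduction is $\Psi(V)$ for some $G$-module $V$.

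\subsection{Flatness}

\begin{prop}\label{prop:flat}
If $\calC$ preserves the Frobenius, then $\wt Y$ is a flat deformation of $\dot Y$. In particular $A$ is a flat deformation of $\dot U$.
\end{prop}
\begin{proof}
It is enough to show that the reduction map $\wt Y\to\dot Y$ is surjective. For then the long exact cohomology sequence shows that $\wt Y$ is torsion free and that $\wt Y\otimes k=\dot Y$. The map is multiplicative. Its image contains $\dot U=\dot Y^0$, because $Y$ vanishes in positive degrees. The algebra $Y$ is generated by $U$ and the $\xi_i$, so it remains to lift $\xi_i\in\dot Y(\lambda,\lambda+\alpha_i)$ for all $\lambda$ and $i$.

The space $Y_{\alpha_i}$ has basis $\xi_i,e_i$. So $\RHom(\wt P^d_{\lambda+\alpha_i},\wt P^d_\lambda)$ is represented by a complex $\calO\xrightarrow{\,c\,}\calO$ in degrees $-1$ and $0$. We have $A(\lambda,\lambda+\alpha_i)=\calO/(c)$, and we must show that $c=0$.

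Consider the Steinberg module $L((p^r-1)\rho)$ for large $r$. Its highest weight lies in $Q$. The PBW monomials with all exponents less than $p^r$, applied to a lowest weight vector, form a basis of it \cite[II.3.18]{Ja}. Order them with $e_i$ first. Taking every exponent equal to $(p^r-1)/2$ gives a vector of weight $0$. Adding the coordinates of $\lambda$ to the exponents of the simple root vectors gives a vector of weight $\lambda$. It is killed by $e_i$ only if the exponent of $e_i$ is $-1$ modulo $p$. In that case choose $j\sim i$, lower the exponents of $e_i$ and $e_j$ by one, and raise that of $e_{ij}$ by one. So $e_i$ is nonzero on the $\lambda$-weight space.

By assumption there is a lattice $M$ with reduction $\Psi(V)$, where the $G$-module $V$ has this Steinberg module as a composition factor. A generator of $\calO/(c)$ then acts on the free $\calO$-module $\Phi(M)$ by a nonzero map. Hence $c=0$.
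\end{proof}

\subsection{Proof of Theorem \ref{B}(1)}
By Proposition~\ref{prop:flat} and Theorem~\ref{A}, we may identify $A$ with $\dot U_\delta$ for some $\delta\in2+\fm$. Below, $\Gamma$ denotes a finite set of the form $\{\lambda\in Q\mid\lambda\ge\lambda_0,\ \hgt\lambda\le d\}$. Every finite subset of $Q$ lies in such a set.

\begin{lemma}\label{lem:heart}
The functor $\Phi$ is an equivalence from the category of objects of $D$ whose reduction is $\Psi(V)$ for some $B$-module $V$ to the category of $A$-lattices.
\end{lemma}
\begin{proof}
Let $D_\Gamma\subset D$ be the thick subcategory generated by the $\wt P^d_\lambda$ with $\lambda\in\Gamma$. By \cite{Ke}, it is equivalent to the perfect derived category of the dg endomorphism algebra of their sum, and $\Phi$ corresponds to taking cohomology. The cohomology of this dg algebra is $\wt Y|_\Gamma$, which lies in degrees $\le0$. So the dg modules with cohomology only in degree $0$ form the category of $A|_\Gamma$-modules.

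Let $\calO_\lambda$ be the lattice of rank one in weight $\lambda$. The free dg module generated at $\lambda$ is built from one copy of $\calO_\lambda$ and from shifts of the $\calO_\mu$ with $\mu>\lambda$. By descending induction, every $\calO_\lambda$ is perfect. Hence so is every $A|_\Gamma$-lattice. By \eqref{eq:proj}, the corresponding object of $D_\Gamma$ reduces to $\Psi(V)$ for a $B$-module $V$.

Conversely, let $M$ reduce to $\Psi(V)$, and choose $\Gamma$ containing the weights of $V$. The same induction shows that $V$ lies in the triangulated subcategory generated by the $P^d_\lambda$ with $\lambda\in\Gamma$. So $M\in D_\Gamma$ by Lemma~\ref{lem:lift}(3).
\end{proof}

\begin{lemma}\label{lem:BtoG}
Restriction is an equivalence from the lattices over the quantum group to those $\dot U_\delta$-lattices whose reduction is the restriction of a $G$-module.
\end{lemma}
\begin{proof}
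Given $\pi$, choose $\Gamma$ containing all the weights of $S_\delta(\pi)$-modules. Consider the restriction functor
\[
D^b(S_\delta(\pi)\text{-mod})\to D^b(\dot U_\delta|_\Gamma\text{-mod}).
\]
Over $k$, the Ext groups of the source are those of $G$. The Ext groups of the target are those of $B$, because the truncations by the two inequalities defining $\Gamma$ are exact adjoints of the inclusions. We have $\Ext_G^*=\Ext_B^*$ on $G$-modules \cite[II.4.7]{Ja}. So the functor is fully faithful over $k$, and hence over $\calO$ by Lemma~\ref{lem:lift}(1).

The Weyl lattices reduce to an exceptional collection, which generates the source over $k$. Let $M$ be a $\dot U_\delta$-lattice whose reduction extends to $G$. For large $\pi$, Lemma~\ref{lem:lift}(3) shows that $M$ lies in the image of the functor. Its preimage is a lattice, because restriction does not change the underlying complex of $\calO$-modules.
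\end{proof}

By Lemma~\ref{lem:lift}(1), an object of $D$ that reduces to $\Psi(V)$ for a $G$-module $V$ is a lattice of $\calC$. These are exactly the lattices with character in $\Z[pX]$. We define $\Fr^*$ to be restriction followed by the inverse of $\Phi$. It is an equivalence by the two lemmas. The reduction of $\Fr^*M$ is the Frobenius pullback of the reduction of $M$, which gives the formula for characters. \qed

\section{Types $D$ and $E$}
Here we prove Theorem~\ref{B}(2), using the parts of $\wt Y$ in negative degrees. The diagram contains a subdiagram of type $D_4$. Restricting $\wt Y$ to its root lattice, we may assume that the type is $D_4$. Note that $p\ge7$.

Let $0$ be the central node, let $J=\{1,2,3\}$ be the other nodes, and let $\theta=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$ be the highest root. Call the coefficient of $\alpha_0$ in a weight its \emph{layer}. The decomposition of $\fn$ into layers is
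\[
\fn=\fn_J\oplus V\oplus ke_\theta,\qquad V=k^2\otimes k^2\otimes k^2.
\]
Let $U_J$ and $A_J$ be the parts of $U$ and $A$ in layer $0$.

\subsection{A deformation of $\fn/ke_\theta$}
Let $\mathcal R_m$ be the part of $\wt Y$ in layer $m$ and degree $-m$. Then $\mathcal R=\bigoplus_m\mathcal R_m$ is a subcategory. Let $Z_m$ be the part in layer $m$ and degree $-m-3$. A PBW monomial of $Y$ in layer $m$ has degree at least $-m-3$. Equality holds exactly for the monomials in $U_J\cdot\bigwedge^mV\cdot\xi_1\xi_2\xi_3$, so these span $Z_m\otimes k$.

Let $\omega$ be a family of lifts of $\xi_1\xi_2\xi_3$. By Nakayama's lemma, $\mathcal R_m\,\omega=Z_m=\omega\,\mathcal R_m$. It follows that the kernel of $r\mapsto r\omega$ is a two-sided ideal of $\mathcal R$. The quotient $L=\bigoplus_m L_m$ is isomorphic to $\bigoplus_m Z_m$ as an $\calO$-module. Thus $L$ is a flat deformation of the category attached to $U_J\ltimes\bigwedge V$, and $L_0=A_J$.

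We pass to the quadratic dual of $L$ over $A_J$. Each $L_m$ is a bimodule over $A_J$. At each source object it is free of finite rank as a left module, with a basis lifting one of $\bigwedge^mV$. So the duals $L_m^\vee=\Hom_{A_J}(L_m,A_J)$ are $\calO$-free bimodules, and their formation commutes with reduction and with tensor products. Put $M=L_1^\vee$. Dualizing the multiplication of $L$ gives a map $L_2^\vee\to M\otimes M$ and a complex
\[
0\to L_3^\vee\to(L_2^\vee\otimes M)\oplus(M\otimes L_2^\vee)\to M^{\otimes3},
\]
with tensor products taken over $A_J$. After reduction, the map is injective and the complex is exact, because
\[
\textstyle\bigwedge^3V^*=\big(\bigwedge^2V^*\otimes V^*\big)\cap\big(V^*\otimes\bigwedge^2V^*\big).
\]
Hence the cokernels in $M^{\otimes 2}$ and $M^{\otimes3}$ are $\calO$-free.

Let $A'$ be the quotient of the tensor algebra of $M$ over $A_J$ by $L_2^\vee$ and by all tensors of length at least $4$. By the above, $A'$ is a flat deformation of the category attached to $U_J\ltimes\Sym^{\le3}V^*$.

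The $N_J$-module $V$ is self-dual, so $\fn_J\ltimes V^*\cong\fn/ke_\theta$. Relabel the weights by the automorphism of $Q$ that fixes $\alpha_1,\alpha_2,\alpha_3$ and sends $-(\alpha_0+\alpha_1+\alpha_2+\alpha_3)$ to $\alpha_0$. Then in small weights of layer at most $3$, the reduction of $A'$ is $U(\fn)/(e_\theta)$.

The element $e_\theta$ does not occur in the weights belonging to $\Omega$. So Corollary~\ref{cor:trunc} gives lifts $E_i'\in\hat A'_{\alpha_i}$ of the $e_i$ that satisfy the quantum Serre relations for some $\delta'\in2+\fm$.

\subsection{The parameter $\delta'$}

\begin{prop}\label{prop:normal}
We have $\delta'=2$.
\end{prop}
\begin{proof}
In small weights of layer at most $3$, the $E_i'$ define a surjection $\dot U_{\delta'}\to A'$. In the weights $\theta$ and $\theta+\alpha_i$, its kernel is free of rank one at each source object. Let $z_\lambda\in U_{\delta'}$ generate the kernel in weight $\theta$ at the source $\lambda$. Both $E_iz_\lambda$ and $z_{\lambda+\alpha_i}E_i$ generate the kernel in weight $\theta+\alpha_i$, so in $U_{\delta'}$
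\[
E_iz_\lambda=c_i(\lambda)\,z_{\lambda+\alpha_i}E_i,\qquad c_i(\lambda)\in\calO^\times.
\]

We first remove the dependence on $\lambda$. Move $z_\lambda$ to the left through a Serre relation. The weights involved are small, and in small weights $U_{\delta'}$ has no zero divisors. So the Serre relation remains true when each monomial is multiplied by the product of the $c_i$ along its path. These products must then be equal. Hence $(c_i)$ is a multiplicative $1$-cocycle on the cubical complex $\Z^4$, and after rescaling the $z_\lambda$ we may assume that all $c_i=1$.

On the finite dimensional span of the $z_\lambda$ over $\overline K$, the rule $E_iz=\tau_i(z)E_i$ defines linear operators $\tau_i$. They commute, since $\tau_i(z_\lambda)=z_{\lambda+\alpha_i}$. A common eigenvector is a nonzero element $z$ of weight $\theta$ with
\[
E_iz=\chi_i\,zE_i\qquad(\chi_i\in\overline K^\times).
\]

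Suppose that $\delta'\ne2$, and write $\delta'=t+t^{-1}$. Then $t^2$ has order at least $p$. Let ${}_ir$ and $r_i$ be Lusztig's twisted derivations at $v=t$ \cite[1.2.13]{Lu93}. The first satisfies ${}_ir(E_j)=\delta_{ij}$ and
\[
{}_ir(xy)={}_ir(x)\,y+t^{(|x|,\alpha_i)}x\;{}_ir(y),
\]
and the second is its mirror image. Let $m_i$ and $m_i'$ be maximal with ${}_ir^{m_i}(z)\neq0$ and $r_i^{m_i'}(z)\ne0$. Both are at most $2$. With $m=m_i$ we have
\[
{}_ir^{m+1}(E_iz)=\Big(\sum_{a=0}^mt^{2a}\Big)\,{}_ir^m(z),\qquad
{}_ir^{m+1}(zE_i)=\Big(\sum_{a=0}^mt^{(\theta,\alpha_i)-2a}\Big)\,{}_ir^m(z).
\]
So $\chi_i=t^{2m_i-(\theta,\alpha_i)}$. By symmetry $\chi_i^{-1}=t^{2m_i'-(\theta,\alpha_i)}$. In view of the order of $t^2$, this forces
\[
m_i+m_i'=(\theta,\alpha_i).
\]
The right side is $1$ for $i=0$ and is $0$ for $i\in J$. Therefore $z$ is killed by all the ${}_ir$, or by all the $r_i$.

This means that $z$ lies in the radical of Lusztig's bilinear form, specialized at $v=t$. But the PBW basis is orthogonal for this form, and in weight $\theta$ its norms are products of $(1-t^{-2})^{-1}$ and $(1-t^{-4})^{-1}$ \cite[1.4.4, 38.2.3]{Lu93}. So the form is nondegenerate in this weight, which is a contradiction.
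\end{proof}

\subsection{Proof of Theorem \ref{B}(2)}
Put $E=E_1'$ and $F=E_0'$. By Proposition~\ref{prop:normal} we have $(\ad E)^2F=0$, and hence
\[
[E^p,F]=p\,E^{p-1}[E,F].
\]
The element $E$ belongs to the layer $A_J$, which $A'$ shares with $A=\dot U_\delta$. At each object it is a unit multiple of Lusztig's generator $E_1$. So $E^p=[p]_q\,H$, where $H$ reduces to $(p-1)!\,e_1^{(p)}$. Thus, in the $\calO$-free bimodule $M$,
\[
[p]_q\,[H,F]=p\,E^{p-1}[E,F].
\]
Both $[H,F]$ and $E^{p-1}[E,F]$ reduce to $-e_1^{(p-1)}[e_1,e_0]\ne0$. Therefore $[p]_q\in p\,\calO^\times$.

A primitive $p$th root of unity exists only when $\charac K=0$. It would give $[p]_q=0$, which is then impossible. \qed

\section{Characters of irreducible modules}
It remains to compare the characters given by Theorem~\ref{B} with those of Lusztig.

\begin{corollary}\label{cor:char}
Assume that $\calC$ preserves the Frobenius. The characters of simple objects of $\calC_K$ that lie in $\Z[pX]$ are exactly the $(\ch L_q(\lambda))^{[1]}$, for $\lambda\in Q$ dominant.
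\end{corollary}
\begin{proof}
The objects of $\calC_K$ with character in $\Z[pX]$ form a Serre subcategory. It is obtained from the category of lattices with such characters by tensoring the morphism spaces with $K$. By Theorem~\ref{B}(1) it is equivalent to the category of modules over the quantum group over $K$ with weights in $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Suppose that $\calC$ realizes generation $n$. By \eqref{eq:E} we have $E^n_{p\lambda}=(E^{n-1}_\lambda)^{[1]}$, and this character has highest weight $p\lambda$. A lattice in the corresponding simple object has $L(p\lambda)$ in its reduction, so $\calC$ preserves the Frobenius. Comparing highest weights in Corollary~\ref{cor:char}, we get
\begin{equation}\label{eq:match}
E^{n-1}_\lambda=\ch L_q(\lambda)\qquad\text{for all dominant }\lambda\in Q.
\end{equation}

Let $\theta$ be the highest root of $G$, which is a restricted weight. For $j\geq0$, let $d(j)$ be the largest integer $e$ such that the character \eqref{eq:match} for $\lambda=p^j\theta$ lies in $\Z[p^eX]$. From the left side and \eqref{eq:E},
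\[
d(j)=\min(j,n-1).
\]
For the right side there are three cases.
\begin{enumerate}
\item If $q$ has infinite order, or if $q=1$ and $\charac K=0$, then the simple characters are Weyl's. So $d(j)=0$ for all $j$.
\item If $q=1$ and $\charac K=p$, then $d(j)=j$ for all $j$, by Steinberg's theorem.
\item If $q$ has order $p^a$ with $a\geq1$, then $\charac K=0$. For $j\ge a$ we have $d(j)=a$, by Lusztig's tensor product theorem \cite{Lu89}. For $j<a$ we have $[p^j]_q\neq0$, so $p^j\theta-\alpha_i$ is a weight for some $i$, and $d(j)=0$.
\end{enumerate}
Since $2\le n<\infty$, the only possibility is the third case with $a=1$ and $n=2$. Then $\charac K=0$ and $q$ is a primitive $p$th root of unity. By Theorem~\ref{B}(2), the group $G$ is of type $A$. \qed

\subsection{Some remarks}

\begin{remark}\label{rmk:base}
Definition~\ref{def:def} makes sense over any complete noetherian local ring $R$ with residue field $k$. The Weyl modules are exceptional, so they lift, and the algebras $S_m$ are then split quasi-hereditary \cite[\S4]{Ro}. Hence the simple characters of a fibre do not change under extension of its ground field. Every point of $\operatorname{Spec}R$ is the image of the generic point of a complete discrete valuation ring with algebraically closed residue field, under a local homomorphism. So Theorem~\ref{C} applies to all the fibres. In particular, passing to a base of higher dimension, such as $W(k)[\![u_1,\dots,u_{n-1}]\!]$, does not produce new generations.
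\end{remark}

\begin{remark}
In type $A_2$ only Step 1 of Proposition~\ref{prop:serre} is available. It leaves $s_{12}$ an arbitrary function on $Q/\Z(\alpha_1+\alpha_2)$, and the proofs of Lemmas~\ref{lem:der} and~\ref{lem:centre} also need a third node. Whether some deformation of $\Rep SL_3$ realizes a generation $n\ge3$ is not decided by our method.
\end{remark}

\end{document}
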